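# On the forces that can drive a secular growth of the eccentricity of the lunar orbit

Claude

*Autonomous unpublished manuscript*

## Abstract

Lunar Laser Ranging (LLR) solutions show a growth of the lunar eccentricity $e$ beyond the modelled one, put at about $3\times10^{-12}$ yr$^{-1}$ in 2016. Its possible causes have been tested one at a time on a Keplerian ellipse. We derive a necessary and sufficient condition that applies to every weak, smooth, non-resonant acceleration and retains the solar perturbation. It follows from an exact sum rule for the secular rates of the lunar actions. At leading order in eccentricity and inclination, the extra rate returned by an LLR fit depends only on the mean torque of the acceleration, the radial gradient of that torque, and the mean divergence of the acceleration with respect to velocity. Forces derived from an action, and time-reversible laws, give no secular rate. Velocity-independent forces, gyroscopic forces and passive instantaneous friction fail unless their torque varies faster than about the hundredth power of the distance. Viscoelastic terrestrial tides give about a ninth of the anomaly at most. Apart from resonances and such steep torques, a viable cause must expand phase-space volume, at about $1.1\times10^{-10}$ yr$^{-1}$.

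## 1 Introduction

From 38.7 yr of LLR data, Williams & Boggs (2009) obtained a rate of the lunar eccentricity exceeding the tidal prediction by $(9\pm3)\times10^{-12}$ yr$^{-1}$. Better tidal models lowered the excess to $(5\pm2)\times10^{-12}$ yr$^{-1}$ (Williams, Turyshev & Boggs 2014), and then to

$$\dot e_{\rm meas}\approx3\times10^{-12}\ {\rm yr^{-1}}\tag{1}$$

(Williams & Boggs 2016). Pavlov, Williams & Suvorkin (2016) found a smaller excess with the IERS tidal model than with the JPL one. We adopt eq. (1); the thresholds below can be rescaled to any other value.

Williams & Boggs (2016) also measured $\dot a=38.30\pm0.08$ mm yr$^{-1}$ for the semimajor axis, and found that geophysical tidal models reproduce it within 1 per cent. We take this as the room left for any additional recession:

$$|\dot a/a|\le1.0\times10^{-12}\ {\rm yr^{-1}}.\tag{2}$$

The parameters we use are listed in Table 1.

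**Table 1.** Mean parameters of the Earth–Moon system. $I$ is the inclination to the ecliptic, $n$ and $n'$ are the lunar and solar mean motions, and $\varpi$ is the longitude of perigee. The masses of the Moon and the Earth are $m$ and $M$, with $\mu\doteq G(M+m)$. $R$ and $\omega_\oplus$ are the Earth's radius and spin rate.

| $a$ (m) | $e$ | $I$ (deg) | $n$ (s$^{-1}$) | $\epsilon\doteq n'/n$ | $2\pi/\dot\varpi$ (yr) | $m/M$ | $R$ (m) | $\omega_\oplus$ (s$^{-1}$) |
|---|---|---|---|---|---|---|---|---|
| $3.844\times10^8$ | 0.0549 | 5.145 | $2.662\times10^{-6}$ | 0.0748 | 8.85 | 0.0123 | $6.378\times10^6$ | $7.292\times10^{-5}$ |

Iorio (2011a) examined a list of Newtonian, relativistic and modified-gravity effects, and found none adequate. His general conclusion was that static, spherically symmetric perturbations leave $e$ unchanged. Further candidates were rejected by Acedo (2013) and Iorio (2014), while Iorio (2011b) found an empirical radial acceleration that does give the required rate. These studies do not say what distinguishes a successful force from an unsuccessful one.

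Two preliminary remarks are needed. First, the lunar orbit is far from a fixed ellipse. The evection amounts to a fifth of the principal elliptic term, and the perigee circulates more than four times in 38.7 yr. Second, eq. (1) is what remains after the tidal parameters have been adjusted to the observed recession. A candidate force must be passed through the same adjustment.

Let $\boldsymbol A$ be an unmodelled acceleration. Let $\Lambda\approx\sqrt{\mu a}$ be the action conjugate to the mean longitude, and $N$ its secular rate under $\boldsymbol A$, which we call the mean torque. Let $\mathcal D$ be the mean divergence of $\boldsymbol A$ with respect to the velocity in the ecliptic plane. Our main result is that the fit returns the extra rate

$$\boxed{\ \dot e_{\rm x}=\frac e2\left(\mathcal D-\frac{\partial N}{\partial\Lambda}-12\,\frac N\Lambda\right).\ }\tag{3}$$

It holds at leading order in $e$ and $I$. The first two terms are exact in the solar perturbation, and the coefficient 12 has corrections of order $\epsilon^2$.

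Several ingredients are classical. Varying the constants of the Sun-perturbed orbit goes back to the lunar theorists (Brown 1896). The absence of drift under non-resonant Hamiltonian perturbations is standard averaging theory (Arnold, Kozlov & Neishtadt 2006). Our sum rule is the counterpart of Robinson's (1958) theorem on the damping rates of a storage ring. What is new, to our knowledge, is its application to the lunar actions, the criterion of eq. (3), and the resulting exclusion of whole classes of non-conservative forces.

Section 2 derives eq. (3). Section 3 applies it to non-standard forces, and Section 4 to conventional ones. Section 5 summarizes the results and their limits.

## 2 A sum rule for the Sun-perturbed orbit

### 2.1 The secular rates of the actions

The geocentric motion obeys $\ddot{\boldsymbol r}=-\nabla V(\boldsymbol r,\phi)+\boldsymbol A$. Here $V$ contains the Earth's monopole and the full perturbation by the Sun, which moves on a fixed ellipse with mean anomaly $\phi$.

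As in lunar theory (Brown 1896; Chapront-Touzé & Chapront 1983), we assume that the motion for $\boldsymbol A=0$ is given by a canonical map $(\theta,P)\mapsto(\boldsymbol r,\boldsymbol v)$, periodic in $\phi$. The actions $P=(\Lambda,J,Z)$ are constant, and the angles $\theta=(\lambda,-\varpi,-\Omega)$ advance uniformly. Here $\lambda$ is the mean longitude and $\Omega$ the longitude of the node. Without the Sun,

$$\Lambda=\sqrt{\mu a},\qquad J=\Lambda\left(1-\sqrt{1-e^2}\right),\qquad Z=(\Lambda-J)(1-\cos I).$$

With the Sun, and with $e$ denoting the constant eccentricity of lunar theory,

$$J=\tfrac12\,c(\epsilon)\,\Lambda e^2\left[1+O(e^2,I^2)\right],\qquad c=1+O(\epsilon^2).\tag{4}$$

The acceleration $\boldsymbol A$ changes only the velocity, so $\dot P_i=\boldsymbol A\cdot\partial P_i/\partial\boldsymbol v$. The invariance of Poisson brackets gives $\partial P_i/\partial v_k=\{r_k,P_i\}=\partial r_k/\partial\theta_i$. To first order in $\boldsymbol A$, the secular rates $(F_1,F_2,F_3)=(N,F_J,F_Z)$ of the actions are therefore

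$$F_i=\left\langle\boldsymbol A\cdot\frac{\partial\boldsymbol r}{\partial\theta_i}\right\rangle.\tag{5}$$

The brackets denote an average over $\theta$, $\phi$ and any other uniformly advancing phases on which $\boldsymbol A$ depends. This is the long-time average when the frequencies are non-resonant, as we assume. First order suffices because the accelerations of interest are about $10^{-13}$ of the Earth's attraction.

### 2.2 The sum rule

Let $\boldsymbol A$ be continuously differentiable. Differentiating eq. (5), and integrating by parts in $\theta_i$, we find

$$\begin{aligned}\sum_i\frac{\partial F_i}{\partial P_i}&=\sum_i\left\langle\frac{\partial\boldsymbol A}{\partial P_i}\cdot\frac{\partial\boldsymbol r}{\partial\theta_i}+\boldsymbol A\cdot\frac{\partial^2\boldsymbol r}{\partial P_i\,\partial\theta_i}\right\rangle\\&=\sum_i\left\langle\frac{\partial\boldsymbol r}{\partial\theta_i}\cdot\frac{\partial\boldsymbol A}{\partial P_i}-\frac{\partial\boldsymbol r}{\partial P_i}\cdot\frac{\partial\boldsymbol A}{\partial\theta_i}\right\rangle=\sum_k\big\langle\{r_k,A_k\}\big\rangle.\end{aligned}$$

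In the variables $(\boldsymbol r,\boldsymbol v)$, the last bracket is $\partial A_k/\partial v_k$. Hence

$$\frac{\partial N}{\partial\Lambda}+\frac{\partial F_J}{\partial J}+\frac{\partial F_Z}{\partial Z}=\left\langle\nabla_{\boldsymbol v}\cdot\boldsymbol A\right\rangle.\tag{6}$$

Only the canonical character of the map was used. Thus eq. (6) is exact in $e$, $I$ and the solar perturbation, and does not depend on the convergence of the lunar series.

The ecliptic plane is invariant under the reference motion, so the same argument applies to the planar problem. It gives

$$\frac{\partial N}{\partial\Lambda}+\frac{\partial F_J}{\partial J}=\mathcal D,\qquad\mathcal D\doteq\left\langle\frac{\partial A_x}{\partial v_x}+\frac{\partial A_y}{\partial v_y}\right\rangle.$$

The position depends on $\varpi$ only through $\sqrt J\cos\varpi$ and $\sqrt J\sin\varpi$. Hence $\partial\boldsymbol r/\partial\theta_2=O(\sqrt J)$, and $F_J$ vanishes at $J=0$. Integration yields, at any eccentricity,

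$$F_J(\Lambda,J)=\int_0^J\left(\mathcal D-\frac{\partial N}{\partial\Lambda}\right)dJ'.\tag{7}$$

A force therefore leaves the actions of all planar orbits free of drift if and only if $N$ and $\mathcal D$ vanish identically.

For a smooth force and small $e$ and $I$, eq. (7) becomes

$$\frac{F_J}{J}=\mathcal D-\frac{\partial N}{\partial\Lambda},\tag{8}$$

with the right-hand side evaluated on the orbit with $J=Z=0$. The corrections are of order $e^2$ and $I^2$. They are small unless the force varies sharply over the distances and latitudes that the Moon visits.

The orbit with $J=Z=0$ is Hill's variational orbit, supplemented by the annual and parallactic terms. It contains no evection. Although the evection is of relative order $\epsilon$, its effect on the drift is fully accounted for in eq. (8) without being computed.

A retarded force becomes a function of $(\boldsymbol r,\boldsymbol v)$ once its history is evaluated along the reference motion. Equations (5)–(8) then apply to it as well, provided the history is varied together with $\boldsymbol v$ in computing $\mathcal D$.

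### 2.3 The rate returned by an LLR fit

In the JPL model, the recession is fitted by adjusting two rotational time delays of the terrestrial tides (Folkner et al. 2014; Pavlov et al. 2016). We regard the remaining parameters as determined by other signatures in the data.

To first order in the delays, this adjustment adds an acceleration $\boldsymbol B$ that is independent of velocity and scales as $r^{-7}$. Thus $\mathcal D_B=0$ and $N_B\propto a^{-6}\propto\Lambda^{-12}$, up to terms of order $\epsilon^2$. Equations (8) and (4) give

$$\frac{F_{J,B}}{J}=12\,\frac{N_B}{\Lambda},\qquad\dot e_B=\frac{11}{2}\,e\,\frac{N_B}{\Lambda}=\frac{11}{4}\,e\,\frac{\dot a_B}{a}.\tag{9}$$

The mean motion depends on $J$ only at order $\epsilon^2$. Matching its drift therefore sets $N_B=N$, with an error that affects the result by a fraction of order $\epsilon^2e^2$.

The remaining drift is a change of $J$ at fixed $\Lambda$, which the fit assigns to the extra rate. By eq. (4),

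$$\frac{\dot e_{\rm x}}{e}=\frac{F_J-F_{J,B}}{2J},$$

and the solar factor $c(\epsilon)$ cancels. Inserting eqs (8) and (9) gives eq. (3).

Since $\dot a/a=2N/\Lambda$, a force explains eq. (1) without violating eq. (2) if and only if

$$\left|\frac N\Lambda\right|\le5\times10^{-13}\ {\rm yr^{-1}},\qquad\mathcal D-\frac{\partial N}{\partial\Lambda}=1.09\times10^{-10}\ {\rm yr^{-1}}+12\,\frac N\Lambda.\tag{10}$$

The last term is at most $0.06\times10^{-10}$ yr$^{-1}$ in magnitude.

Define the slope of the torque by $s\doteq d\ln|N|/d\ln a$, with $a=\Lambda^2/\mu$. Equation (3) then reads $\dot e_{\rm x}=e\,[\mathcal D/2-(s+6)N/\Lambda]$. Consequently, **every force with $\mathcal D\le0$ that respects eq. (2) obeys**

$$\dot e_{\rm x}\le2.7\times10^{-14}\,|s+6|\ {\rm yr^{-1}}.\tag{11}$$

To reach eq. (1), it would need $|s+6|>100$.

## 3 Non-standard forces

### 3.1 Forces derived from an action

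Let $\boldsymbol A$ be the variational derivative of $\int W\,dt$. The function $W$ may depend on the position, on its time derivatives, on its values at shifted times, and on external phases. No spatial symmetry is required.

Along the reference motion, time derivatives and time shifts act on the angles as constant-coefficient derivatives and translations. The usual integration by parts therefore gives

$$\delta\langle W\rangle=\langle\boldsymbol A\cdot\delta\boldsymbol r\rangle.$$

Choose $\delta\boldsymbol r=\partial\boldsymbol r/\partial\theta_i$. This variation shifts the origin of $\theta_i$, which cannot change an average over $\theta_i$. By eq. (5),

$$N=F_J=F_Z=0\tag{12}$$

at any eccentricity and inclination, with the Sun included.

This covers the Rindler and Yukawa models of Iorio (2011a). It also covers anisotropic potentials, Lagrangian preferred-frame terms and non-resonant oscillating fields. None of them produces a secular rate.

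### 3.2 Time-reversible laws without an action

Place the $x$ axis along the solar apsidal line, and let $S={\rm diag}(1,-1,-1)$. The lunar distance is a cosine series in the angles, while the latitude and the inequalities in longitude are sine series. Hence

$$\boldsymbol r(-\theta,-\phi)=S\,\boldsymbol r(\theta,\phi),\qquad\boldsymbol v(-\theta,-\phi)=-S\,\boldsymbol v(\theta,\phi).$$

The same relations hold for the Sun.

Consider any law built from the positions and velocities of the three bodies that is covariant under rotations and unchanged when all velocities are reversed. Since $S$ is a rotation, $\boldsymbol A(-\theta,-\phi)=S\boldsymbol A(\theta,\phi)$. On the other hand, $\partial\boldsymbol r/\partial\theta_i$ acquires the factor $-S$. The integrand of eq. (5) is odd, and eq. (12) holds again, whether or not the law conserves energy or momentum.

### 3.3 A slowly varying gravitational parameter

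If $\mu$ varies slowly, $\Lambda$ and $J$ are adiabatic invariants. By eq. (4), the true rate is then only $\dot e=O(\epsilon^2)\,e\,\dot\mu/\mu$. Its vanishing in the two-body problem is well known (Jeans 1924; Deme 2024).

The expression $(1+e)\dot\mu/\mu$ used by Iorio (2011a) describes something else. Suppose the osculating eccentricity is computed with a frozen value $\mu_0$, and let $\delta\doteq\mu/\mu_0-1$. At perigee, where $rv^2=\mu(1+e)$, it equals $e+(1+e)\delta$. At apogee, it equals $e-(1-e)\delta$. The expression is thus the growth rate of a monthly oscillation sampled at perigee.

A varying $\mu$ does give $\dot n/n=2\dot\mu/\mu$, which the fit can mistake for a tidal rate $\dot a_B/a=-\frac43\dot\mu/\mu$. Equations (9) and (2) then yield

$$|\dot e_{\rm x}|=\frac{11}{3}\,e\left|\frac{\dot\mu}{\mu}\right|\le1.5\times10^{-13}\ {\rm yr^{-1}},\tag{13}$$

which is a twentieth of eq. (1).

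### 3.4 Non-conservative forces that preserve phase-space volume

Let

$$\boldsymbol A=\boldsymbol A_0(\boldsymbol r,t)+\boldsymbol v\times\boldsymbol C(\boldsymbol r,t).$$

The field $\boldsymbol A_0$ need not be a gradient, and $\boldsymbol C$ need not be divergence-free. Such forces generally escape both Sections 3.1 and 3.2, and they can change $e$ secularly.

Nevertheless, they have $\mathcal D=0$ identically, so eq. (11) applies. For any torque with $|s+6|\le10$, they supply less than a tenth of eq. (1).

### 3.5 A radial anti-friction

For $\boldsymbol A=\gamma v_R\hat{\boldsymbol r}$, where $v_R$ is the radial velocity, one has $\mathcal D=\gamma$ exactly. On the variational orbit, the distance oscillates only at order $\epsilon^2$, so $N=O(\epsilon^4)\gamma\Lambda$.

Equation (3) gives $\dot e_{\rm x}=\gamma e/2$, which is the small-$e$ limit of the result of Iorio (2011b). The value $\gamma=1.1\times10^{-10}$ yr$^{-1}$ satisfies eq. (10), so that condition can be met. This force succeeds because it expands phase-space volume while exerting almost no torque. Equation (10) neither provides it with a physical origin nor tests it against other data.

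## 4 Standard dynamical effects

### 4.1 Conservative relativistic and Newtonian terms

The Lense–Thirring field, the second post-Newtonian terms, the relativistic effect of the Earth's oblateness and the attraction of the trans-Neptunian belt all derive from an action. So do errors in the Earth's static gravity field or in its elastic Love numbers. Equation (12) disposes of them all, including their cross terms with the solar perturbation.

### 4.2 A distant massive body

Equation (12) also shows that a distant body X causes no secular change of $e$. Iorio (2011a) obtained a non-zero rate by holding the perigee and node fixed. We now restore their motion and bound the apparent slope over a finite interval.

Let $\mathcal K_{\rm X}=Gm_{\rm X}/d_{\rm X}^3$ be the tidal parameter of X, and let its fixed direction have ecliptic latitude $\beta$ and longitude $\lambda_{\rm X}$. With $\omega=\varpi-\Omega$, Iorio's orbit-averaged rate can be written as

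$$\dot e=-\frac{15\,\mathcal K_{\rm X}\,e\sqrt{1-e^2}}{4n}\,{\rm Im}\,w^2,$$

$$w={\rm e}^{-i\omega}\left\{\cos\beta\left[\cos^2\tfrac I2\,{\rm e}^{i(\lambda_{\rm X}-\Omega)}+\sin^2\tfrac I2\,{\rm e}^{-i(\lambda_{\rm X}-\Omega)}\right]+i\sin\beta\sin I\right\}.$$

The function $w^2$ contains five frequencies, $2\dot\omega+j\dot\Omega$ with $|j|\le2$. Since $\dot\Omega<0$, the lowest is $2\dot\varpi=1.42$ yr$^{-1}$. The moduli of the five amplitudes sum to at most $(\cos\beta+|\sin\beta|\sin I)^2\le1+\sin^2I$.

With uniform weights over a span $T$, the least-squares slope of $e(t)$ is

$$\frac{3}{2T}\int_{-T/2}^{T/2}\left(1-\frac{4t^2}{T^2}\right)\dot e\,dt.$$

A term of frequency $\nu$ is thereby multiplied by $3(\sin x-x\cos x)/x^3$, where $x=\nu T/2$. This factor is bounded in modulus by the decreasing function $3\sqrt{1+x^2}/x^3$. For $T=38.7$ yr we have $x\ge27.4$, and so, for every direction of X,

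$$|\dot e_{\rm fit}|\lesssim(310\ {\rm s})\,\mathcal K_{\rm X}.\tag{14}$$

The 2009 anomaly would require $\mathcal K_{\rm X}\gtrsim9\times10^{-22}$ s$^{-2}$, about 200 times the value found by Iorio (2011a). A Jovian mass would have to lie within about 35 au, rather than 200 au. The uneven weights of real LLR data would weaken eq. (14), but would not affect eq. (12).

### 4.3 Friction in a passive medium

Call an instantaneous force passive if, at fixed position and time,

$$[\boldsymbol A(\boldsymbol v_1)-\boldsymbol A(\boldsymbol v_2)]\cdot(\boldsymbol v_1-\boldsymbol v_2)\le0.$$

The friction may be nonlinear and anisotropic, and the medium may move. Each diagonal element of $\partial\boldsymbol A/\partial\boldsymbol v$ is non-positive, so $\mathcal D\le0$ and eq. (11) applies.

Near corotation with the medium, $N$ passes through zero and $s$ is unbounded. This does not help when the medium rotates rigidly. Take $\boldsymbol A=\boldsymbol A_0(\boldsymbol r)-\Gamma(\boldsymbol r)\boldsymbol v$, where $\Gamma$ is positive semidefinite and homogeneous of degree $-p$. Let $\boldsymbol A_0$ be homogeneous of degree $1-p$, as it is for rigid rotation.

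Denote by $\Gamma_R,\Gamma_T\ge0$ the mean radial and transverse diagonal elements of $\Gamma$. Neglecting terms of order $\epsilon^2$, we have

$$\mathcal D=-\Gamma_R-\Gamma_T,\qquad N=N_0-\Gamma_T\Lambda,$$

with $N_0\propto\Lambda^{4-2p}$ and $\Gamma_T\Lambda\propto\Lambda^{1-2p}$. Hence $\partial N/\partial\Lambda=(4-2p)N/\Lambda+3\Gamma_T$, and

$$\dot e_{\rm x}=-\frac e2\left(\Gamma_R+4\Gamma_T\right)+e\,(p-8)\frac N\Lambda.\tag{15}$$

The first term always damps. The second is at most $2.7\times10^{-14}|p-8|$ yr$^{-1}$.

Steep torques can also be bounded without derivatives, in the planar Keplerian approximation. Suppose that the instantaneous torque $\tau=rA_T$ has a fixed sign, and that $\langle A_Rv_R\rangle\le0$. Any drag opposite to the velocity qualifies, whatever its profile.

Put $\eta=\sqrt{1-e^2}$. The angular velocity in units of $n$, denoted $u$, lies between $\eta/(1+e)^2$ and $\eta/(1-e)^2$. The balances of energy and angular momentum give

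$$N\le\langle\tau u\rangle,\qquad e\dot e=\frac\eta\Lambda\left(\eta N-\langle\tau\rangle\right).$$

If $\tau\ge0$, then $\langle\tau\rangle\ge N(1-e)^2/\eta$. If $\tau\le0$, then $\langle\tau\rangle\ge N(1+e)^2/\eta$. In either case $\dot e\le2(1+e)|N|/\Lambda$. Subtracting eq. (9) and using eq. (2), we obtain

$$\dot e_{\rm x}\le1.2\times10^{-12}\ {\rm yr^{-1}}.\tag{16}$$

This still falls short of eq. (1), although by a much smaller margin than eq. (11).

### 4.4 Terrestrial tides

A passive quadrupolar tide without memory has $p=8$ in eq. (15), and therefore $\dot e_{\rm x}\le0$. **No such tide can give the observed sign, whatever its strength or anisotropy.**

As a check, the constant-time-lag tide (Mignard 1979) has $\Gamma_R=3\Gamma_T$ and $N/\Lambda=\Gamma_T(\omega_\oplus/n-1)$. Adding eqs (9) and (15) gives

$$\dot e=e\,\Gamma_T\left(\frac{11\,\omega_\oplus}{2n}-9\right),$$

which reproduces the known threshold $\omega_\oplus/n=18/11$ (Hut 1981).

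Tides with memory are most easily treated line by line (Kaula 1964). We use a Keplerian orbit in the equatorial plane. The zonal tide then only damps $e$. The semidiurnal tide is forced by

$$r^{-3}{\rm e}^{2i\psi}=a^{-3}{\rm e}^{2i\lambda}\left[1+\tfrac72e\,{\rm e}^{i(\lambda-\varpi)}-\tfrac12e\,{\rm e}^{-i(\lambda-\varpi)}+\dots\right],$$

where $\psi$ is the true longitude. The three terms are the lines M$_2$, N$_2$ and L$_2$. In the Earth's frame their frequencies are $\sigma_M=2(\omega_\oplus-n)$, $\sigma_N=\sigma_M-n$ and $\sigma_L=\sigma_M+n$.

Let $b(\sigma)=k_2\sin\chi$ be the dissipative part of the response, with $k_2$ the Love number and $\chi$ the phase lag. With $\kappa\doteq n(m/M)(R/a)^5$, eq. (5) gives

$$\frac N\Lambda=\frac32\,\kappa\,b_M,\qquad\frac{F_J}{J}=\frac38\,\kappa\,(49b_N-b_L).$$

Subtracting eq. (9), we find

$$\dot e_{\rm x}=\frac{3}{16}\,e\,\kappa\left[49(b_N-b_M)+(b_M-b_L)\right].\tag{17}$$

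A positive rate thus requires $b$ to fall with frequency.

Viscoelastic responses can do so, but too slowly. By a viscoelastic response we mean one with a non-negative spectrum $\rho$ of relaxation times,

$$b(\sigma)=\int_0^\infty\frac{\sigma t}{1+\sigma^2t^2}\,d\rho(t),$$

as in the Maxwell, Burgers and Andrade models. For any such spectrum, $\sigma b(\sigma)$ is non-decreasing. Both differences in eq. (17) are then at most $b_Mn/\sigma_N$, so

$$\dot e_{\rm x}\le\frac{25}{4}\,e\,\frac{n}{\sigma_N}\,\frac N\Lambda=6.6\times10^{-3}\,\frac N\Lambda.\tag{18}$$

This is $3.3\times10^{-15}$ yr$^{-1}$ for an additional component allowed by eq. (2). It is only $3.3\times10^{-13}$ yr$^{-1}$ even if the component causes the entire observed recession.

A response with inertia, such as that of the oceans, is not subject to eq. (18). Equations (17) and (1) call for an additional slope $db/d\sigma\approx-0.02$ d. The JPL model already contains about $-0.032$ d, in the form of a negative orbital time delay (Pavlov et al. 2016). The sign agrees with the finding of Williams & Boggs (2016) that a larger N$_2$ lag can replace the extra rate. Our bounds show that neither a passive memoryless tide nor a viscoelastic one could have done so.

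## 5 Summary and conclusions

We have replaced the case-by-case search for the cause of the lunar eccentricity anomaly with a single condition, eq. (10). It rests on an exact sum rule for the Sun-perturbed orbit, and it allows for the adjustment of the tidal parameters in the LLR fit.

Forces derived from an action, including the attraction of a distant planet, give no secular rate. Neither do time-reversible three-body laws. A varying gravitational parameter gives at most 5 per cent of the anomaly. Velocity-independent, gyroscopic and passive instantaneous forces give at most $2.7\times10^{-14}|s+6|$ yr$^{-1}$, where $s$ is the logarithmic slope of their torque. Passive memoryless tides have the wrong sign, and viscoelastic tides are too weak.

We have not identified the cause, and we have not reanalysed any data. The numerical exclusions, apart from those that hold for any strength of the force, rely on eq. (2). Within the approximations stated, three possibilities remain:

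1. A forcing close enough to resonance that its beat period is comparable to, or longer than, the data span.
2. A force that varies sharply across the distances or latitudes visited by the Moon, for example a torque that changes sign there.
3. A force that expands phase-space volume at about $1.1\times10^{-10}$ yr$^{-1}$.

The third requires either an anti-friction or a response with memory. Among the conventional effects examined here, only an ocean-like tidal response whose dissipation falls steeply with frequency provides it.
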